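\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\LL{\mathcal L}\def\T{\mathcal T}
\def\Q{\mathcal Q}\def\HH{\mathcal H}\def\J{\mathcal J}\def\G{\mathcal G}
\def\cc{\mathfrak c}\def\n{\mathsf n}\def\f{\mathsf f}\def\bb{\mathsf b}
\def\vp{\varphi}\def\ve{\varepsilon}\def\nn{\nabla}\def\La{\Lambda}
\def\Var{\mathrm{Var}}\def\Cov{\mathrm{Cov}}\def\Lip{\mathrm{Lip}}\def\Hess{\mathrm{Hess}}
\def\av#1{\frac1{|#1|}\int_{#1}}

\title{\bf Limit Laws in Wasserstein Distance for Empirical Measures of Subordinated Diffusions on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
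\begin{document}
\maketitle

\begin{abstract}
We study the fluctuations of the squared quadratic Wasserstein distance between the empirical measure of an $\alpha$-subordinated diffusion on a closed weighted Riemannian manifold and its invariant measure, in all critical and supercritical dimensions $d\ge2+2\alpha$. A second phase transition occurs at $d=4+2\alpha$. Below it, the fluctuations have order $t^{-1}$ and converge to a weighted chi-square series. Above it, if the invariant density is not constant, they have order $t^{-1/2-2/(d-2\alpha)}$ and are Gaussian, with an explicit relative variance. At the threshold both terms appear. For diffusions, the three regimes are $d\in\{4,5\}$, $d\ge7$ and $d=6$.
\end{abstract}
\noindent{\bf MSC 2020:} primary 60F05, 58J65; secondary 49Q22, 60J60, 60J76\\
{\bf Keywords:} Empirical measure, subordinated diffusion process, Wasserstein distance, limit law, Kantorovich potential

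\section{Introduction and main results}
Throughout, $M$ is a connected compact Riemannian manifold of dimension $d$ without boundary, with distance $\rho$ and volume measure $\d x$. Take $V\in C^\infty(M)$ for which $\mu(\d x)=\e^{V(x)}\d x$ has mass one, and denote by $(X_t)_{t\ge0}$ the diffusion with generator $\LL=\Delta+\nn V$. The eigenvalues of $-\LL$ are $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and $(\phi_m)_{m\ge0}$ is a corresponding orthonormal basis of $L^2(\mu)$. We write $\nu(f)=\int f\,\d\nu$, and
$$\W_2(\nu_1,\nu_2)^2=\inf_\pi\int_{M\times M}\rho(x,y)^2\,\pi(\d x,\d y),$$
where $\pi$ ranges over the couplings of $\nu_1$ and $\nu_2$.

Fix $\alpha\in(0,1]$. Let $(S_t)_{t\ge0}$ be a subordinator independent of $X$ with $\E\e^{-\lambda S_t}=\e^{-t\lambda^\alpha}$, so that $S_t=t$ if $\alpha=1$. The process $Y_t=X_{S_t}$ has generator $-(-\LL)^\alpha$, and its empirical measures are
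$$\mu_t=\frac1t\La_t,\qquad \La_t=\int_0^t\delta_{Y_s}\,\d s.$$
The symbols $\P^\nu,\E^\nu,\Var^\nu$ refer to the initial distribution $\nu$. Set
$$\kappa:=d-2\alpha.$$
By \cite{WZ,WW,W23}, as $t\to\infty$,
\begin{equation}\label{rates}
\E^\nu[\W_2(\mu_t,\mu)^2]\asymp\begin{cases}t^{-1},&\kappa<2,\\ t^{-1}\log t,&\kappa=2,\\ t^{-2/\kappa},&\kappa>2.\end{cases}
\end{equation}
The same threshold governs killed processes conditioned to survive, as shown by Wang \cite{WD} and, under subordination, by Li and Wu \cite{LW}.

For $\kappa<2$ the random variable $t\W_2(\mu_t,\mu)^2$ is asymptotic to $t\sum_{m\ge1}\lambda_m^{-1}\mu_t(\phi_m)^2$, and this gives its limit law; see \cite{W23}. For $\kappa\ge2$ the mean of this series is infinite. To our knowledge, neither a limit law nor the order of the variance was known for any $\kappa\ge2$. The aim of this paper is to find both.

Let $\kappa\ge2$, and put
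$$\beta:=2/\kappa,\qquad w:=\e^{-\beta V},\qquad Z_t:=\W_2(\mu_t,\mu)^2-\E^\nu[\W_2(\mu_t,\mu)^2].$$
With one sequence $(\xi_m)_{m\ge1}$ of independent standard normal variables, define
$$\chi:=\sum_{m=1}^\infty\frac{2(\xi_m^2-1)}{\lambda_m^{1+\alpha}},\qquad
\mathcal N:=\sum_{m=1}^\infty\frac{\sqrt2\,\mu(w\phi_m)}{\lambda_m^{\alpha/2}}\,\xi_m .$$
By Weyl's law the first series converges in $L^2$ when $d<4+4\alpha$. The second is a centered Gaussian variable, which vanishes only when $V$ is constant. Convergence in law is denoted by $\Rightarrow$.

\begin{thm}[Chi-square regime]\label{T1}
Let $2+2\alpha\le d<4+2\alpha$. For every initial distribution $\nu$,
$$tZ_t\Rightarrow\chi,\qquad \lim_{t\to\infty}t^2\,\Var^\nu\big(\W_2(\mu_t,\mu)^2\big)=\sum_{m=1}^\infty\frac8{\lambda_m^{2+2\alpha}}.$$
\end{thm}

In higher dimensions a different mechanism takes over.

\begin{thm}[Mixed and Gaussian regimes]\label{T2}
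Let $d\ge4+2\alpha$. There are $\cc,\delta\in(0,\infty)$, depending only on $d$ and $\alpha$, such that for every initial distribution $\nu$,
\begin{equation}\label{mean}
\E^\nu[\W_2(\mu_t,\mu)^2]=\cc\,\mu(w)\,t^{-\beta}+O(t^{-\beta-\delta}),
\end{equation}
and the following statements hold with
$$\gamma:=\cc\,\frac{(\kappa-2)(d+2\alpha)}{2d\kappa}>0.$$
\begin{enumerate}
\item[$(1)$] If $d=4+2\alpha$, that is, $(\alpha,d)=(1,6)$ or $(\frac12,5)$, then $tZ_t\Rightarrow\chi+\gamma\mathcal N$.
\item[$(2)$] If $d>4+2\alpha$, then
\begin{equation}\label{linear}
\big\|Z_t-\gamma t^{-\beta}(\mu_t-\mu)(w)\big\|_{L^2(\P^\nu)}=O(t^{-\beta-\frac12-\delta}),
\end{equation}
and hence $t^{\beta+1/2}Z_t\Rightarrow\gamma\mathcal N$.
\end{enumerate}
In both cases the variances converge to the variance of the limit.
\end{thm}

We have no formula for $\cc$, but it cancels from the relative fluctuations.

\begin{cor}\label{C}
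Suppose that $V$ is not constant.
\begin{enumerate}
\item[$(1)$] For every $d\ge2+2\alpha$, the variable $Z_t/\Var^\nu(Z_t)^{1/2}$ has a nondegenerate limit law. This law is Gaussian if and only if $d>4+2\alpha$.
\item[$(2)$] If $d>4+2\alpha$, then
$$\sqrt t\Big(\frac{\W_2(\mu_t,\mu)^2}{\E^\nu[\W_2(\mu_t,\mu)^2]}-1\Big)\Rightarrow
N\Big(0,\ \frac{(\kappa-2)^2(d+2\alpha)^2}{2d^2\kappa^2\mu(w)^2}\sum_{m=1}^\infty\frac{\mu(w\phi_m)^2}{\lambda_m^\alpha}\Big).$$
\end{enumerate}
\end{cor}

We add three comments on these statements.

\begin{rem}\rm
(i) The cost of size $t^{-\beta}$ is produced at the small scale $t^{-1/\kappa}$ and depends on the local density of $\mu$. Macroscopic fluctuations of $\mu_t$ therefore change it by an amount of order $t^{-\beta-1/2}$. This exceeds the quadratic term of order $t^{-1}$ exactly when $\kappa>4$. The coefficient can be written as
$$\gamma=\cc(1-\beta)-\frac{\cc(1-\beta)}{d\beta}.$$
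The first part is the cost of additional mass. The second is the effect of the macroscopic deformation on the local transport problems.

(ii) Two cases are not settled here. If $V$ is constant and $d>4+2\alpha$, then \eqref{linear} is only an upper bound, and we do not identify the true order of $Z_t$. Nor do we treat the killed processes of \cite{LW}, whose reference density vanishes at the boundary.

(iii) The expansion \eqref{mean} is proved because it is needed to compute $\gamma$. The existence of such limits was asked for in \cite{MT,TWZ}; see \cite{HW} for the related question on boundary conditions for stationary random measures in $\R^d$.
\end{rem}

In the critical and supercritical range, earlier work on processes concerns mainly the mean. Trevisan, Wang and Zhu \cite{TWZ} found its leading term for diffusions with $d=4$. Mariani and Trevisan \cite{MT} bounded it on the torus by a constant defined through Brownian interlacements, and proved concentration for small powers of the distance. For killed diffusions see also \cite{WW26}.

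The closest fluctuation results are for independent samples. The central limit theorem of \cite{dBL} degenerates when the sampling law equals the reference law. In that case Feng and Mordant \cite{FM} ($d=2,3,4$) and Feng \cite{F} ($d\ge5$) recently obtained limit laws for the uniform measure on the flat torus, following a result of Ledoux \cite{Led} for smoothed measures. There the first-order projection of the cost vanishes by translation invariance, so the term in \eqref{linear} has no counterpart. Those proofs use the Hoeffding decomposition and the cells of semi-discrete transport, which are not available for a path on a manifold.

Several ideas used below have earlier sources. Linearization after heat smoothing is due to \cite{AST}. Variance bounds through Kantorovich potentials appear in \cite{dBL}. Lemma \ref{disp} is a manifold version, with logarithmic loss and a different proof, of estimates from the large-scale regularity theory of \cite{GHO}; see also \cite{GH,GKT}. Lemma \ref{gap} is related to the stability inequalities of \cite{Car,DM}. The response of a potential to a perturbation is treated as an elliptic problem in \cite{F}, and Lemma \ref{rigid} does so in a nonlinear way, by De Giorgi's iteration.

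Section 2 collects heat kernel bounds, a concentration estimate and facts on Kantorovich potentials. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. Two auxiliary calculations are placed in the Appendix.

\section{Preparations}
From now on $\kappa\ge2$, the time $t$ is large, and
$$r:=t^{-1/\kappa},\qquad\text{so that}\quad r^2=t^{-\beta}.$$
The letters $C,c,\delta$ denote positive constants independent of $t$, which may change from line to line. The norm of $L^p(\P)$ is $\|\cdot\|_p$, and $\|\cdot\|_\infty$ is the supremum norm on $M$. We write $U\prec a$, or $U=O_\prec(a)$, if $\|U\|_p\le C_{p,\ve}t^\ve a$ for all $p\ge1$ and $\ve>0$, uniformly in all parameters.

Let $P_u$ be the semigroup of $X$ and $p_u$ its kernel with respect to $\mu$. For a finite measure $\La$ of mass $|\La|$, put $P_u\La=\int p_u(x,\cdot)\La(\d x)$. Define $g_u(x,y)=u^{-d/2}\e^{-c\rho(x,y)^2/u}$ for $u\le1$ and $g_u=\e^{-cu}$ for $u>1$. For small $c$, the standard heat kernel estimates (see \cite{ST}) give $p_u\le Cg_u$ for $u\le1$, and
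\begin{equation}\label{hk}
|p_u-1|\le Cu^{-d/2}\e^{-cu},\qquad
\sup_{z\in B(y,\sqrt u)}|\nn_z^kp_u(x,z)|\le Cu^{-k/2}g_u(x,y),\quad k=1,2,3.
\end{equation}
We also use the Bakry--\'Emery bound $|\nn P_uf|^2\le CP_u|\nn f|^2$ for $u\le1$.

Let $\bb$ be the Brownian motion on $T_zM\simeq\R^d$ generated by $\Delta$. In normal coordinates at $z$, the equation for $X$ has diffusion coefficient $\mathrm{Id}+O(|x|^2)$ and bounded drift. So for $|x|\le\sqrt u\le1$ and $X_0=\exp_zx$, driving $X$ by $\bb$ gives
\begin{equation}\label{couple}
\E\sup_{v\le u}\rho\big(X_v,\exp_z(x+\bb_v)\big)\le Cu.
\end{equation}

The semigroup of $Y$ is $Q_v=\E P_{S_v}$, with kernel $q_v$. The subordinator satisfies
\begin{gather*}
\P(S_v>u)\le Cvu^{-\alpha},\qquad \E[S_v^{-a}\e^{-cS_v}]\le Cv^{-a/\alpha}\e^{-c'v}\quad(a>0),\\
\int_0^\infty\P(S_v\in\d u)\,\d v=\frac{u^{\alpha-1}}{\Gamma(\alpha)}\,\d u.
\end{gather*}
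Together with \eqref{hk}, these imply
\begin{gather}
|q_v-1|\le Cv^{-d/(2\alpha)}\e^{-cv},\qquad \int_0^1q_v(x,y)\,\d v\le C\rho(x,y)^{-\kappa},\label{q}\\
\int_0^\infty\big\|Q_v(p_u(y,\cdot)-1)\big\|_\infty\,\d v\le Cu^{-\kappa/2}\e^{-cu}.\label{green}
\end{gather}
Fix $\theta=1$ if $\alpha=1$, and $\theta\in(\alpha,1\wedge2\alpha)$ otherwise. Let $[f]_\theta$ be the H\"older seminorm of order $\theta$. For $p\in[1,\infty]$ the same facts give
\begin{equation}\label{holder}
\E^x[\rho(x,Y_v)^{2\theta}]\le Cv,\qquad [Q_vf]_\theta\le Cv^{-\frac{\theta+d/p}{2\alpha}}\e^{-cv}\|f\|_{L^p(\mu)}.
\end{equation}
Since $\theta<2\alpha$, the last bound is integrable in $v$ for large $p$.

The next estimate is proved in the Appendix.

\begin{lem}\label{conc}
For $p\ge2$ and $\ve>0$ there is $C$ such that, for all $x\in M$, $\tau\le2t$ and $u\ge r^2/2$,
$$\big\|\,\|P_u\La_\tau-\tau\|_\infty\big\|_{L^p(\P^x)}\le C\sqrt t\,u^{-\kappa/4-\ve}\e^{-cu}.$$
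\end{lem}

We now recall the duality theory for the cost $\rho^2/2$; see \cite{McC}. Put $\vp^c(y)=\inf_x\{\rho(x,y)^2/2-\vp(x)\}$. For a finite measure $\La\ne0$, with $\bar\La=\La/|\La|$,
$$\T(\La):=\frac{|\La|}2\W_2(\bar\La,\mu)^2=\max\{\La(\vp^c):\ \vp\in C(M),\ \mu(\vp)=0\}.$$
We set $\T(0)=0$. The maximum is attained at a unique $\vp=\vp_\La$. With $\psi=\psi_\La:=\vp^c$ we have $\vp=\psi^c$. The map $Tx=\exp_x(-\nn\vp(x))$ pushes $\mu$ to $\bar\La$, and $\vp(x)+\psi(Tx)=\frac12\rho(x,Tx)^2=\frac12|\nn\vp(x)|^2$ almost everywhere. Let
$$D:=\max\{\rho(x,y):\ \vp(x)+\psi(y)=\rho(x,y)^2/2\}.$$
Both potentials are $D$-Lipschitz, and consequently $-D^2/2\le\vp+\psi\le0$.

The variational formula gives
\begin{equation}\label{sandwich}
(\La'-\La)(\psi_\La)\le\T(\La')-\T(\La)\le(\La'-\La)(\psi_{\La'}).
\end{equation}
By uniqueness and the Arzel\`a--Ascoli theorem, $\La\mapsto\psi_\La$ is continuous. Hence, for $(\HH,\Psi)=(\T,\psi)$ and every c\`adl\`ag path $(y_v)$,
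\begin{equation}\label{deriv}
\HH\Big(\La+\int_0^\tau\delta_{y_u}\d u\Big)-\HH(\La)=\int_0^\tau\Psi_{\La+\int_v^\tau\delta_{y_u}\d u}(y_v)\,\d v.
\end{equation}
Whenever \eqref{deriv} holds, we call $\Psi$ a \emph{derivative} of $\HH$.

The potential satisfies an exact identity. Define
\begin{gather*}
\Sigma_u(y)=\int_M\big[p_u(y,Tx)-p_u(y,x)+\langle\nn p_u(y,\cdot),\nn\vp\rangle(x)\big]\mu(\d x),\\
h_\ell=\int_{\ell^2}^\infty(P_u\bar\La-1)\,\d u,\qquad \Xi_\ell=\int_{\ell^2}^\infty\Sigma_u\,\d u .
\end{gather*}
Integration by parts gives $\Sigma_u=P_u\bar\La-1-\partial_uP_u\vp$. Therefore
\begin{equation}\label{stress}
P_{\ell^2}\vp=\Xi_\ell-h_\ell,\qquad \ell>0.
\end{equation}
For $u\ge D^2$, Taylor's formula and \eqref{hk} yield
\begin{equation}\label{taylor}\begin{split}
&|\Sigma_u(y)|\le\frac Cu\,\mu\big(g_u(y,\cdot)|\nn\vp|^2\big),\\
&\Big|\Sigma_u(y)-\frac12\mu\big(\Hess\,p_u(y,\cdot)(\nn\vp,\nn\vp)\big)\Big|\le CD^3u^{-3/2}\e^{-cu}.
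\end{split}\end{equation}

One more piece of terminology is needed. Unless stated otherwise, $Y$ is stationary. A \emph{$y$-configuration} is a random measure
$$\La=\La_s+\La^y_\tau,\qquad s,\tau\ge0,\quad t':=s+\tau\in[t/2,2t],$$
where $\La^y_\tau$ is the occupation measure up to time $\tau$ of an independent copy of $Y$ started at $y$. Finally, $B_\ell$ is the ball of radius $\ell$ about $0$ in $\R^d$, and $|A|$ is the Lebesgue measure of $A$.

\section{The chi-square regime: proof of Theorem \ref{T1}}
The argument has three parts.
\begin{itemize}
\item[(1)] We show that $\psi$ equals the linearized potential $h_r$ up to an error $O_\prec(r^2)$ in the supremum norm (Lemmas \ref{disp} and \ref{pot}).
\item[(2)] We bound the variance of a functional by the size of its derivative (Lemma \ref{var}). Thus $\T(\La_t)$ differs from a quadratic form by a variable of standard deviation $O_\prec(\sqrt t\,r^2)$, which is negligible when $\kappa<4$.
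\item[(3)] We find the limit of the quadratic form (Lemma \ref{quad}).
\end{itemize}

The first lemma is deterministic.

\begin{lem}\label{disp}
Let $R\in(0,\frac13)$ and $l=\log(1/R)$. If $\|P_u\bar\La-1\|_\infty\le R/\sqrt u$ for all $u\in[R^2/2,1]$, then $D\le CRl^{d+1}$.
\end{lem}
\begin{proof}
We may assume $D\ge Rl$. By \eqref{hk}, $\|\nn P_u\bar\La\|_\infty\le CRu^{-1}\e^{-cu}$ for $u\ge R^2$. Hence $\|\nn h_a\|_\infty\le CRl$ for all $a\ge R$.

Let $K\ge l$ be chosen later; the constants below do not depend on $K$. Put $\ell=(KD)\wedge1$. For $z\in M$ set $\rho_z=\rho(z,\cdot)$ and
$$\omega=\omega_z=\ell^{-d}(1+\rho_z/\ell)^{-d-2},\qquad E=\sup_z\mu(\omega_z|\nn\vp|^2).$$
Then $\mu(\omega)\le C$, $|\nn\omega|\le C\omega/(\ell+\rho_z)$ and $\omega(y)\le(1+\rho(x,y)/\ell)^{d+2}\omega(x)$. It follows that
\begin{equation}\label{weights}\begin{split}
&\mu(g_u(x,\cdot)\omega)\le C\omega(x)\quad(u\le\ell^2),\\
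&\mu(g_u(x,\cdot)|\nn\vp|^2)\le C(1\vee\ell^2/u)^{d/2}\e^{-cu}E\quad(u>0).
\end{split}\end{equation}
Also $\bar\La(\omega)\le C$, because $\omega\le CP_{R^2}\omega$ and $P_{R^2}\bar\La\le2$.

\textbf{Step 1.} If $f$ is Lipschitz and $|\nn f|\le D\omega$, then
\begin{equation}\label{test}
|(\bar\La-\mu)(f)|\le CRDl.
\end{equation}
Indeed, $|f-P_{R^2}f|\le CRD\omega$. Moreover $-\LL h_R=P_{R^2}\bar\La-1$, so that $\bar\La(P_{R^2}f)-\mu(f)=\mu(\langle\nn f,\nn h_R\rangle)$.

\textbf{Step 2.} Take $x,y$ realizing $D$. Then $\vp(x)-\vp(y)\ge\vp(x)+\psi(y)=D^2/2$. Let $u=(cD)^2$, with $c$ so small that $u\le\ell^2$ and $\|\vp-P_u\vp\|_\infty\le D^2/8$. Then $\|\nn P_u\vp\|_\infty\ge D/4$. The Bakry--\'Emery bound and \eqref{weights} now give
\begin{equation}\label{lower}
D^2\le CK^dE.
\end{equation}

\textbf{Step 3.} We show that $E\le CRDl$ for $K=C_1l$ with $C_1$ large. With \eqref{lower}, this proves the lemma.

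If $KD>1$, then $\omega\asymp1$. In this case $E\le C\mu(|\nn\vp|^2)\le C(\bar\La-\mu)(\psi)$, and \eqref{test} applies.

Suppose $\ell=KD\le1$, and fix $z$. Put $\bar\vp=\vp+h_D(z)$ and $\bar\psi=\psi-h_D(z)$. By \eqref{stress},
\begin{equation}\label{split}
\bar\vp=(\vp-P_{D^2}\vp)+\Xi_D-(h_D-h_D(z)).
\end{equation}
By \eqref{taylor}, $\|\Xi_D\|_\infty\le CD^2l$. Hence $|\bar\vp|+|\bar\psi|\le CD(\ell+\rho_z)$, and so $|\nn(\omega\bar\psi)|\le CD\omega$. Since $\bar\vp+\bar\psi\le0$,
\begin{align*}
\tfrac12\mu\big((\omega\circ T)|\nn\vp|^2\big)&=\mu\big((\omega\circ T)\bar\vp\big)+\bar\La(\omega\bar\psi)\\
&\le\mu\big((\omega\circ T-\omega)\bar\vp\big)+(\bar\La-\mu)(\omega\bar\psi).
\end{align*}
The last term is at most $CRDl$ by \eqref{test}. Further, $\omega\circ T\ge c\omega$ and $|\omega\circ T-\omega|\le C\omega|\nn\vp|/(\ell+\rho_z)$. We insert the three terms of \eqref{split}.

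For the first, $|\vp-P_{D^2}\vp|(x)\le C\int_0^{D^2}u^{-1/2}\mu(g_u(x,\cdot)|\nn\vp|)\,\d u$. By \eqref{weights} its norm in $L^2(\omega\mu)$ is at most $CD\sqrt E$, so it contributes at most $CE/K$. For the second, \eqref{taylor} and \eqref{weights} give $\mu(\omega|\Sigma_u|)\le CEu^{-1}\e^{-cu}$ for $u\ge D^2$, so it contributes at most $CEl/K$. The third is bounded by $CRl\rho_z$ and contributes at most $CRDl$.

Taking the supremum over $z$, we get $E\le CRDl+CEl/K$. The claim follows.
\end{proof}

\begin{lem}\label{pot}
For every $y$-configuration and every $\ell\in[r,1]$,
$$D\prec r,\qquad \|\vp+h_r\|_\infty+\|\psi-h_r\|_\infty\prec r^2,\qquad \|h_\ell\|_\infty\prec t^{-1/2}+r^2(r/\ell)^{\kappa/2-2}.$$
In particular, $\|\vp\|_\infty+\|\psi\|_\infty\prec r^2+t^{-1/2}$.
\end{lem}
\begin{proof}
Lemma \ref{conc} gives $\|P_u\bar\La-1\|_\infty\prec(r/\sqrt u)^{\kappa/2}\e^{-cu}$ for $u\ge r^2$. Integrating in $u$ proves the bound on $h_\ell$.

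The quantity $\|P_u\bar\La-1\|_\infty$ decreases in $u$, and $\kappa\ge2$. By a union bound over dyadic $u$, Lemma \ref{disp} applies with $R=t^\ve r$ outside an event of probability $O(t^{-n})$, for any $n$ and $\ve>0$. As $D$ is bounded, $D\prec r$. Outside that event, $\ell:=t^{2\ve}r\ge D$, and \eqref{stress}, \eqref{taylor} give $\|\vp+h_\ell\|_\infty\le C\ell^2\log t$. Finally, $\|h_\ell-h_r\|_\infty\prec r\ell$ and $|\vp+\psi|\le D^2$.
\end{proof}

\begin{lem}\label{var}
Let $\HH$ have a derivative $\Psi$ which is bounded on measures of mass at most $t$. Put
$$\Phi_{s,v}(y)=\E\big[\Psi_{\La_s+\La^y_{t-s-v}}(y)\,\big|\,\La_s\big],\qquad \J(s)=\int_0^{t-s}\big\|[Q_v\Phi_{s,v}]_\theta\big\|_2\,\d v.$$
Then
\begin{equation}\label{varb}
\Var\,\HH(\La_t)\le Ct\sup_{s\le t-\sqrt t}\J(s)^2+C\sqrt t\,\sup_{s\le t}\J(s)^2 .
\end{equation}
Suppose moreover that $|\Psi|\le t^C$, and that $\|\Psi_\La\|_\infty\prec a$ for all configurations with $t-\log^2t\le t'\le t$, where $a\ge t^{-C}$. Then $\sup_s\J(s)\prec a$, and $\Var\,\HH(\La_t)\prec ta^2$.
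\end{lem}
\begin{proof}
Let $U_s(x)=\E[\HH(\La_s+\La^x_{t-s})\,|\,\La_s]$. Then $s\mapsto U_s(Y_s)$ is the Doob martingale of $\HH(\La_t)$. By \eqref{deriv} and the Markov property,
$$U_s=\HH(\La_s)+\int_0^{t-s}Q_v\Phi_{s,v}\,\d v,$$
so $\|[U_s]_\theta\|_2\le\J(s)$. Also $\|U_{s+\epsilon}-U_s\|_\infty\le2\epsilon\sup|\Psi|$. The function $U_s$ is determined by the past up to time $s$. Hence the first bound in \eqref{holder} gives
$$\E\big|U_{s+\epsilon}(Y_{s+\epsilon})-U_s(Y_s)\big|^2\le C\epsilon\J(s)^2+8\epsilon^2\sup|\Psi|^2.$$
Sum over a partition of $[0,t]$ with mesh $\epsilon\to0$, and add $\Var\,U_0(Y_0)\le C\J(0)^2$. This proves \eqref{varb}.

For the last assertion, use the second bound in \eqref{holder} with $p$ large. By Jensen's inequality, $\E\|\Phi_{s,v}\|^p_{L^p(\mu)}\prec a^p$ for $v\le\log^2t$. The range $v>\log^2t$ contributes less than any negative power of $t$.
\end{proof}

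Define the quadratic functional
$$\Q_\ell(\La)=\frac1{2t}\sum_{m\ge1}\frac{\e^{-\lambda_m\ell^2}}{\lambda_m}\La(\phi_m)^2 .$$
Its derivative is $\frac{|\La|}th_\ell=\frac1t\int_{\ell^2}^\infty(P_u\La-|\La|)\,\d u$. By \eqref{green},
\begin{equation}\label{self}
\int_{\ell^2}^\infty\big|\E[P_u\La^y_\tau(y)]-\tau\big|\,\d u\le C\ell^{2-\kappa}\log t,\qquad \ell\in[r,1].
\end{equation}

\begin{lem}\label{quad}
Let $\kappa\le4$. Let $\ell=\ell(t)\ge r$ satisfy $\ell\to0$ and $t^{-1/2}\ell^{2-\kappa}\log t\to0$. Then
$$\big(2\Q_\ell(\La_t)-2\E\Q_\ell(\La_t),\ \sqrt t(\mu_t-\mu)(w)\big)\Rightarrow(\chi,\mathcal N),$$
and the covariance matrices converge.
\end{lem}
\begin{proof}
Fix $\ell_0\in(0,1)$ and apply \eqref{varb} to $\Q_\ell-\Q_{\ell_0}$. By \eqref{self},
$$\Phi_{s,v}=\frac1t\int_{\ell^2}^{\ell_0^2}(P_u\La_s-s)\,\d u+O(t^{-1}\ell^{2-\kappa}\log t)$$
in the supremum norm. Since $\theta/2+\kappa/4<1+\alpha$, we can write $\theta/2+\kappa/4+\ve=a_1+a_2$ with $\ve>0$, $a_1\in(0,1)$ and $a_2\in(0,\alpha)$. Lemma \ref{conc} and \eqref{hk} give
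$$\big\|[Q_vP_u\La_s]_\theta\big\|_2\le C\sqrt t\,\E\big[(u+S_v)^{-a_1-a_2}\e^{-cS_v}\big]\le C\sqrt t\,u^{-a_1}v^{-a_2/\alpha}\e^{-c'v}.$$
Integrating in $u$ and $v$, we obtain
\begin{equation}\label{tail}
\limsup_{t\to\infty}\Var\big(\Q_\ell(\La_t)-\Q_{\ell_0}(\La_t)\big)\le C\ell_0^{4(1-a_1)}.
\end{equation}

Put $\eta_m=t^{-1/2}\La_t(\phi_m)$. The central limit theorem for reversible Markov processes \cite{KV} shows that finitely many $\eta_m$ and $\sqrt t(\mu_t-\mu)(w)$ converge jointly to $\sqrt2\lambda_m^{-\alpha/2}\xi_m$ and $\mathcal N$. All moments of these variables are bounded in $t$, by Burkholder's inequality. By Lemma \ref{conc}, the same holds for
$$\sum_{m\ge1}\e^{-\lambda_m\ell_0^2/2}\eta_m^2=t^{-1}\|P_{\ell_0^2/4}\La_t-t\|_{L^2(\mu)}^2 .$$
So the tail of the series $\Q_{\ell_0}(\La_t)$ is uniformly small in every $L^p$. Thus the assertion holds for $\Q_{\ell_0}$, with factors $\e^{-\lambda_m\ell_0^2}$ inserted in $\chi$. Let $\ell_0\to0$ and use \eqref{tail}.
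\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1.} We reduce to the stationary process; this step is valid for all $\kappa\ge2$. By \eqref{q}, the process with initial law $\nu$ can be coupled with the stationary one so that they agree after time $\log^2t$, except with probability $C\e^{-c\log^2t}$. Let $\La_t^\nu$ be its occupation measure. By \eqref{sandwich} and Lemma \ref{pot},
\begin{equation}\label{init}
|\T(\La_t^\nu)-\T(\La_t)|\prec r^2+t^{-1/2}.
\end{equation}
Since $t\W_2(\mu_t,\mu)^2=2\T(\La_t)$, we may take $\nu=\mu$.

\textbf{Step 2.} The functional $\T-\Q_r$ has derivative $\psi-\frac{|\La|}th_r$. By Lemma \ref{pot}, its supremum norm is $O_\prec(r^2)$ when $t-\log^2t\le|\La|\le t$. Lemma \ref{var} gives
$$\Var\big(\T(\La_t)-\Q_r(\La_t)\big)\prec tr^4=t^{1-4/\kappa},$$
and the exponent is negative because $\kappa<4$. Since $t^{-1/2}r^{2-\kappa}=t^{1/2-2/\kappa}$, Lemma \ref{quad} applies with $\ell=r$ and completes the proof.
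\end{proof}

\section{The mixed and Gaussian regimes: proof of Theorem \ref{T2}}
In this section $\kappa\ge4$, so that $\|\vp\|_\infty+\|\psi\|_\infty\prec r^2$. The part of $\psi$ of order $r^2$ is no longer negligible, and we must find the functions $\Phi_{s,v}$ to precision $o(r^2)$ in a weak norm. They involve the value of $\psi$ at the initial point of a path, so averaged information on $\psi$ does not suffice.

We first prove that a bounded potential is determined pointwise, up to a constant, by the nearby part of the target measure (Lemmas \ref{rigid} and \ref{local}). We then show that this part has a universal law and is nearly independent at distant points (Lemma \ref{compare}). Identity \eqref{stress} accounts for the remaining, nonlocal, part of $\psi$.

Call $\vp:\R^d\to[-K^2,K^2]$ \emph{$K$-admissible} if $|x|^2/2-\vp(x)$ is convex. With the Euclidean cost, put
$$T_\vp x=x-\nn\vp(x),\qquad G_\vp(x,y)=\tfrac12|x-y|^2-\vp(x)-\vp^c(y)\ge0.$$
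Then $|\vp^c|\le K^2$ and $G_\vp(x,T_\vp x)=0$ almost everywhere. Zeros of $G_\vp$ satisfy $|x-y|\le2K$, and both $\vp$ and $\vp^c$ are $2K$-Lipschitz. The next lemma is proved in the Appendix.

\begin{lem}\label{gap}
Let $K\ge1$, let $\vp$ be $K$-admissible, and let $\epsilon_0\in(0,\frac12]$. There is a function $\Theta\ge4K$, whose integral over each unit cube is at most $CK\log(1/\epsilon_0)$, such that for almost every $x$,
$$|y-T_\vp x|\le2\epsilon^{-1}G_\vp(x,y)+\epsilon\,\Theta(x),\qquad |y-x|\le2K,\quad\epsilon\ge\epsilon_0 .$$
\end{lem}

The main deterministic tool is the following quantitative Liouville theorem.

\begin{lem}\label{rigid}
There are $N,C$, depending only on $d$, with the following property. Let $K\ge C$ and $L=K^N$. Let $\vp_0,\vp_1$ be $K$-admissible, with maps $T_0,T_1$, and suppose that
\begin{equation}\label{data}
\Big|\int[f(T_0x)-f(T_1x)]\,\d x\Big|\le L^{-2}\Lip(f)
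\end{equation}
for every Lipschitz function $f$ supported in $B_L$. Then $v=\vp_1-\vp_0$ satisfies
$$\av{B_{\sqrt L}}|\nn v|\le K^{-2},\qquad \operatorname*{osc}_{B_{\sqrt L}}v\le\frac CK .$$
\end{lem}
\begin{proof}
Put $v^*=\vp_0^c-\vp_1^c$. Almost everywhere, $\nn v=T_0-T_1$ and
$$v^*(T_0x)-v(x)=G_{\vp_1}(x,T_0x)\ge0,\qquad v(x)-v^*(T_1x)=G_{\vp_0}(x,T_1x)\ge0 .$$
Let $e=v^*\circ T_0-v^*\circ T_1\in[0,4K^2]$. Lemma \ref{gap}, applied to $\vp_1$ with $\epsilon_0=1/L$, gives
\begin{equation}\label{coerc}
|\nn v|\le2e/\epsilon+\epsilon\Theta,\qquad\epsilon\ge1/L .
\end{equation}
Write $m(\ell,k)=|B_\ell\cap\{v>k\}|$ and $b=2d+7$. The exponent $N$ is fixed at the end, and $K$ is large depending on $N$.

\textbf{Step 1.} We claim that, for $|k|\le3K^2$ and $4K\le\ell\le L/4$,
\begin{equation}\label{cacc}
\int_{B_\ell\cap\{v>k+1/K\}}|\nn v|\le\frac{K^b}\ell\,m(5\ell,k-1/K).
\end{equation}
Let $0\le\eta\le1$ be $\ell^{-1}$-Lipschitz, equal to $1$ on $B_{2\ell}$ and to $0$ outside $B_{3\ell}$. Put $\eta_0=\eta\circ T_0$, which equals $1$ on $B_\ell$. Define
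\begin{gather*}
\tilde e=(v^*\circ T_0-k)^+-(v^*\circ T_1-k)^+\ge0,\qquad I=\int\eta_0^2\tilde e,\\
A=B_{4\ell}\cap\big(\{v^*\circ T_1>k\}\cup\{v>k+1/K\}\big).
\end{gather*}
Up to a null set, $A\subset\{v>k\}$. On $A$ we have $\tilde e\ge e\wedge K^{-1}\ge e/(4K^3)$. So \eqref{coerc}, with $\epsilon/\eta_0$ in place of $\epsilon$, gives
\begin{equation}\label{c1}
\int_A\eta_0|\nn v|\le8K^3I/\epsilon+\epsilon\int_A\Theta .
\end{equation}
On the other hand, \eqref{data} with $f=\eta^2(v^*-k)^+$ yields
\begin{align*}
I&\le CK^2L^{-2}+\int(\eta^2\circ T_1-\eta_0^2)(v^*\circ T_1-k)^+\\
&\le CK^2L^{-2}+C_0K^2\int_A\Big(\frac{\eta_0|\nn v|}\ell+\frac{K^2}{\ell^2}\Big),
\end{align*}
with $C_0\ge1$. Insert \eqref{c1} with $\epsilon=16C_0K^5/\ell$ and absorb the term containing $I$. This gives $I\le CK^2L^{-2}+CK^7\ell^{-2}\int_A\Theta$. Returning to \eqref{c1},
$$\int_A\eta_0|\nn v|\le\frac C\ell\Big(1+K^5\int_A\Theta\Big).$$
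We may assume $|A|>0$. Let $n\ge1$ be the number of unit lattice cubes meeting $A$ in positive measure. Then $\int_A\Theta\le CnK\log L$. Each such cube contains the center of a ball of radius $1/(4K^2)$ on which $v>k-1/K$, because $v$ is $4K$-Lipschitz. Hence $n\le CK^{2d}m(5\ell,k-1/K)$, and \eqref{cacc} follows.

The choice $k=-2K^2-1$ in \eqref{cacc} gives
\begin{equation}\label{grad}
\av{B_\ell}|\nn v|\le CK^b/\ell,\qquad 4K\le\ell\le L/4 .
\end{equation}
For large $N$ this proves the first assertion.

\textbf{Step 2.} Let $a=1/(2d+2)$, $\ell_1=L^{1-a}$ and $\ell_2=L^{1-2a}$. Denote by $v_\ell(z)$ the mean of $v$ over $B(z,\ell)$. For $z\in B_{\ell_1}$, let $f$ be the function, radial about $z$ and vanishing outside $B(z,L/8)$, with
$$\Delta f=\frac{1_{B(z,\ell_2)}}{|B_{\ell_2}|}-\frac{1_{B(z,L/8)}}{|B_{L/8}|}.$$
Then $\Lip(f)\le C$ and $\Lip(\nn f)\le C\ell_2^{-d}$. Thus
$$f\circ T_0-f\circ T_1=\nn f\cdot\nn v+O\big(K\ell_2^{-d}|\nn v|1_{B_{L/4}}\big).$$
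By \eqref{data} and \eqref{grad},
$$|v_{\ell_2}(z)-v_{L/8}(z)|\le CK^{b+1}\ell_2^{-d}L^{d-1}=CK^{b+1}L^{-2a}.$$
With $k_0=v_{L/8}(0)$, the bound $|v|\le2K^2$ gives $|v_{L/8}(z)-k_0|\le CK^2L^{-a}$. By \eqref{grad} at radius $2\ell_1$, the mean of $|v-v_{\ell_2}|$ over $B_{\ell_1}$ is at most $CK^b\ell_2/\ell_1$. Altogether, the mean of $|v-k_0|$ over $B_{\ell_1}$ is at most $CK^{b+1}L^{-a}$. Hence
\begin{equation}\label{cheb}
m(\ell_1,k_0+1/K)\le CK^{b+2}L^{-a}\ell_1^d .
\end{equation}

\textbf{Step 3.} Apply the Sobolev inequality in $W^{1,1}$ to $(v-k-1/K)^+\wedge K^{-1}$, multiplied by a cutoff between $B_\ell$ and $B_{2\ell}$, and use \eqref{cacc}. For $4K\le\ell\le L/8$ and $|k|\le3K^2$ we obtain
\begin{equation}\label{dg}
m(10\ell,k-1/K)\ge\ell K^{-b-2}\,m(\ell,k+2/K)^{1-1/d}.
\end{equation}
Fix $j_0$ with $d(1-1/d)^{j_0}\le a/4$. Put $\ell=10^{-j_0}\ell_1$ and $\ell_*=\ell K^{-b-2}$, and let
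$$x_j=\ell_*^{-d}\,m\big(10^j\ell,\ k_0+(3j_0-3j+1)/K\big),\qquad 0\le j\le j_0.$$
By \eqref{dg}, $x_{j+1}\ge x_j^{1-1/d}$. Suppose that $v>k_0+(3j_0+2)/K$ somewhere in $B_{\sqrt L}$. The Lipschitz bound then gives $x_0\ge cK^{-2d}\ell_*^{-d}\ge L^{-d}$, and so $x_{j_0}\ge L^{-a/4}$. This means that
$$m(\ell_1,k_0+1/K)\ge cK^{-d(b+2)}L^{-a/4}\ell_1^d,$$
which contradicts \eqref{cheb} if $3aN/4>(d+1)(b+2)$.

Hence $v\le k_0+(3j_0+2)/K$ on $B_{\sqrt L}$. Exchanging $\vp_0$ and $\vp_1$ gives the lower bound.
\end{proof}

We transfer this to the manifold. Let $K=t^\ve$ and $L=K^N$, with $\ve>0$ small. In expressions such as $L^C$, the exponent depends only on $d$ and $\alpha$. Fix $f=(f_1,\dots,f_J)$ on $\R^d$, with $J\le L^C$ and $\Lip(f)\le L^C$, such that
\begin{itemize}
\item each $f_j\ge0$ is supported in a subset of $B_{2L}$ of diameter at most $L^{-d-4}$;
\item $\sum_jf_j\le1$, with equality on $B_L$.
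\end{itemize}
For a configuration of mass $t'$, a point $z\in M$ and an orthonormal frame at $z$, set
\begin{gather*}
r_z=(t'\e^{V(z)})^{-1/\kappa},\qquad \iota(x)=\exp_z(r_zx),\qquad \hat\vp=r_z^{-2}\vp\circ\iota,\\
\f=r_z^{-2\alpha}f\circ\iota^{-1},\qquad \n_z(\La)=\La(\f)\in\R^J .
\end{gather*}
Note that $r_z^2=(t')^{-\beta}w(z)$. In the coordinates $\iota$ we have $t'r_z^{-2\alpha}\,\d\mu=(1+O(Lr))\,\d x$ on $B_{5L}$. The local quantities of interest are
$$A_\ell(z)=\psi(z)+P_{\ell^2}\vp(z),\qquad \sigma(z)=\frac{r_z^2}{|B_{\sqrt L}|}\int_{B_{\sqrt L}}\nn\hat\vp\otimes\nn\hat\vp\,\d x,$$
the second being a tensor at $z$. Both are $O_\prec(r^2)$.

\begin{lem}\label{local}
Let $\ve$ be small enough, depending on $d$ and $\alpha$. Let $O$ be an entry of $r_z^{-2}\sigma(z)$, or $O=r_z^{-2}A_{\varrho r_z}(z)$ with $0<\varrho\le L^{1/3}$. There is $F\in C^2(\R^J)$, depending only on $d$, $K$ and the entry or $\varrho$, such that $|F|+|\nn F|+|\nn^2F|\le L^C$ and, for every configuration, point and frame,
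$$\|O-F(\n_z(\La))\|_2\le C/K .$$
\end{lem}
\begin{proof}
For a $K$-admissible function $\tilde\vp$, let $O(\tilde\vp)$ be the corresponding entry of $\av{B_{\sqrt L}}\nn\tilde\vp\otimes\nn\tilde\vp$, respectively $\tilde\vp^c(0)+\E\tilde\vp(\bb_{\varrho^2})$. Then $|O(\tilde\vp)|\le4K^2$. Put $\n(\tilde\vp)=\int f(T_{\tilde\vp}x)\,\d x$.

Suppose $|\n(\vp_0)-\n(\vp_1)|_{\ell^1}\le L^{-4}$. Approximating a test function by a linear combination of the $f_j$ shows that \eqref{data} holds. The number $v^*(0)$ lies between the extreme values of $v$ on $\overline{B_{2K}}$. So Lemma \ref{rigid} gives $|O(\vp_0)-O(\vp_1)|\le C/K$. Consequently the Lipschitz function
$$F_0(\n)=4K^2\wedge\inf_{\tilde\vp}\big\{O(\tilde\vp)+8K^2L^4|\n-\n(\tilde\vp)|_{\ell^1}\big\}$$
satisfies $|F_0(\n(\tilde\vp))-O(\tilde\vp)|\le C/K$ for every admissible $\tilde\vp$. Its convolution $F$ with a Gaussian of width $L^{-C}$ has the same property, and obeys the stated bounds.

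By Lemma \ref{pot}, we may work on the event $\|\vp\|_\infty\vee\|\psi\|_\infty\le K^2r_z^2/2$. Let $\hat\psi=r_z^{-2}\psi\circ\iota$ on $B_{5L}$ and $\hat\psi=0$ elsewhere. Its Euclidean transform $\tilde\vp=\hat\psi^c$ is $K$-admissible. On $B_{5L}$,
$$r_z^{-2}\rho(\iota x,\iota y)^2=|x-y|^2(1+O(L^2r^2)),$$
and only pairs with $|x-y|\le2K$ matter in the infima defining the transforms. Hence $|\tilde\vp-\hat\vp|\le L^Cr^2$ on $B_{4L}$ and $|\tilde\vp^c-\hat\psi|\le L^Cr^2$ on $B_{3L}$.

With $\hat T=\iota^{-1}\circ T\circ\iota$, it follows that $G_{\tilde\vp}(x,\hat Tx)\le L^Cr^2$ almost everywhere on $B_{5L/2}$. Lemma \ref{gap} with $\epsilon=\epsilon_0=r$ gives
$$\int_{B_{5L/2}}|\hat T-T_{\tilde\vp}|\le L^Cr^{1/2}.$$
Moreover $x-\hat Tx=\nn\hat\vp(x)+O(L^Cr)$, and $T$ pushes $t'\mu$ to $\La$. Using \eqref{couple} for the term $P_{\ell^2}\vp(z)$, we conclude that
$$|\n_z(\La)-\n(\tilde\vp)|+|O-O(\tilde\vp)|\le L^Cr^{1/2}.$$
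For small $\ve$ this proves the lemma.
\end{proof}

\begin{lem}\label{compare}
There is $\delta_0>0$, depending on $d$ and $\alpha$, such that the following holds for $L\le t^{\delta_0}$. Let $F,F'\in C^2(\R^J)$ be bounded by $1$ together with their first two derivatives.
\begin{enumerate}
\item[$(1)$] There are numbers $m_0(F),m_1(F)$, depending only on $F,f,d,\alpha,t$, such that for every $y$-configuration with $\tau\ge1$, every $z$ and every frame,
$$\E F(\n_z(\La))=\begin{cases}m_1(F)+O(L^Ct^{-\delta_0}),&y=z,\\ m_0(F)+O\big(L^Ct^{-\delta_0}+L^C(r/\rho(y,z))^\kappa\big),&y\ne z.\end{cases}$$
\item[$(2)$] If $s\le t'$ and $\rho(z,z')\ge\sqrt r$, then $\Cov\big(F(\n_z(\La_s)),F'(\n_{z'}(\La_s))\big)=O(L^Ct^{-\delta_0})$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $U\approx U'$ if the two random vectors can be coupled with $\E|U-U'|\le CL^Ct^{-\delta_0}$. In the sums below the summands are independent. Note that $\mu(|\f|)\le CL^d/t$. Put $\tau_0=r^{15\alpha/8}$ and $\zeta^y=\La^y_{\tau_0}(\f)$.

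\textbf{Step 1.} By \eqref{q}, for any starting point, the time interval $[\tau_0,\tau_0+\log^2t]$ contributes at most $CL^d(r^{\kappa/16}+t^{-1}\log^2t)$ in mean to $\La^y_\tau(\f)$. Given the path up to $\tau_0$, the path after this interval is within $C\e^{-c\log^2t}$ of a stationary one in total variation. Removing an interval of length $\log^2t$ from a stationary path is equally harmless. Thus, with $\La'$ a stationary copy,
\begin{equation}\label{mix}
\La^y_\tau(\f)\approx\zeta^y+\La'_\tau(\f)\quad(\tau_0\le\tau\le2t),\qquad \La_s(\f)+\La'_\tau(\f)\approx\La_{s+\tau}(\f).
\end{equation}
By \eqref{q} again,
\begin{equation}\label{far}
\E|\zeta^y|\le CL^d(r/\rho(y,z))^\kappa\qquad\text{if }\rho(y,z)\ge CLr.
\end{equation}

Next let $\bar\zeta^x=\int_0^\infty f(x+\bb_{S_v})\,\d v$. We claim that
\begin{equation}\label{flat}
\zeta^{\iota(x)}\approx\bar\zeta^x,\qquad |x|\le2L.
\end{equation}
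In the rescaled variables, $\zeta^y$ is an integral up to time $H=\tau_0r_z^{-2\alpha}\asymp r^{-\alpha/8}$. The part of $\bar\zeta^x$ after time $H$ has mean at most $CL^dH^{-\kappa/(2\alpha)}$. For the rest, use the same subordinator for both processes, and the coupling \eqref{couple} with $u=r^{3/2}$. The mean error is at most
$$CH\,\P(S_{\tau_0}>u)+CH\,\Lip(f)\,u/r\le CL^C(r^{\alpha/4}+r^{3/8}).$$
This proves \eqref{flat}.

\textbf{Step 2.} Let $\n^u=\La_{ut'}(\f)$ for $u\in[0,1]$. By reversibility,
$$\frac{\d}{\d u}\E F(\n^u)=t'\int_M\f(y)\cdot\E\nn F\big(\La^y_{ut'}(\f)\big)\,\mu(\d y).$$
This is always $O(L^C)$. When $ut'\ge\tau_0$, \eqref{mix} and \eqref{flat} give
\begin{equation}\label{gen}\begin{split}
\frac{\d}{\d u}\E F(\n^u)&=\E\,\G F(\n^u)+O(L^Ct^{-\delta_0}),\\
\G F(\n)&:=\int_{\R^d}f(x)\cdot\E\nn F(\n+\bar\zeta^x)\,\d x .
\end{split}\end{equation}
The operator $\G$ commutes with translations and depends only on $f,d,\alpha$.

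Let $\bar\n^u$ be an independent process built in the same way on the flat unit torus, with $t'=t$. It also satisfies \eqref{gen}. Apply \eqref{gen} to translates of $F$ and differentiate $\E F(\n^u+\bar\n^{1-u})$ in $u$. The two terms containing $\G$ cancel, so
$$\E F(\n^1)=\E F(\bar\n^1)+O(L^Ct^{-\delta_0}).$$
By \eqref{mix}, $\n_z(\La)\approx\n^1+\zeta^y$. In view of \eqref{far} and \eqref{flat}, part (1) holds with $m_0(F)=\E F(\bar\n^1)$ and $m_1(F)=\E F(\bar\n^1+\bar\zeta^0)$.

\textbf{Step 3.} Let $\f'$ correspond to $z'$, and consider the pair $(\La_{us}(\f),\La_{us}(\f'))$. Relation \eqref{mix} holds for the pair. By \eqref{far}, a path of duration $\tau_0$ started in one of the two supports contributes at most $CL^dr^{\kappa/2}$ in mean to the other. So for $us\ge\tau_0$ the pair satisfies \eqref{gen} with the operator $(s/t')(\G_1+\G_2)$, where $\G_i$ acts on the $i$th component. The range $us<\tau_0$ contributes $O(L^C/t)$.

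The same is true for the pair built from two independent stationary paths. Interpolating between the two pairs, with the test function $F\otimes F'$, proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{init} and the coupling used there, we may take $\nu=\mu$.

We use the two preceding lemmas at two scales. Fix $\ve_2$ small, let $L_2=t^{N\ve_2}$ and $\varrho=L_2^{1/4}$, and use this scale for $A_\ell$. Then fix $\ve_1\ll\ve_2$, and define $\sigma$ with $L_1=t^{N\ve_1}$. Choose $\ve_1$ so that each power $L_1^C$ arising from these lemmas is at most $\varrho^{1/4}$. Both choices depend only on $d$ and $\alpha$. All configurations below have $\tau\ge1$.

\textbf{Step 1: the mean.} By Lemmas \ref{local} and \ref{compare}(1), if $\rho(y,z)\ge\sqrt\varrho\,r$, then the matrix of $r_z^{-2}\E\sigma(z)$ is within $O(t^{-\delta})$ of a matrix depending only on $d,\alpha,t$. This holds in every frame. Averaging over frames gives a scalar $b_t$, depending only on $d,\alpha,t$, such that
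\begin{equation}\label{iso}
\E\sigma(z)=(t')^{-\beta}w(z)\big(b_t\,\mathrm{Id}+O(t^{-\delta})\big),\qquad\rho(y,z)\ge\sqrt\varrho\,r .
\end{equation}

Put $\ell_1=C\sqrt{L_1}\,r$. If $\rho(x,z)\le\ell_1$, then $r_z/r_x$ and $\e^{V(z)-V(x)}$ equal $1+O(\ell_1)$. Hence, for a $C^1$ tensor field $\mathsf H$, Fubini's theorem gives
\begin{equation}\label{avg}
\big|\mu\big(\mathsf H(\nn\vp,\nn\vp)\big)-\mu(\langle\mathsf H,\sigma\rangle)\big|\le CD^2\ell_1\int_M\sup_{B(x,\ell_1)}(|\mathsf H|+|\nn\mathsf H|)\,\mu(\d x).
\end{equation}
Take $\mathsf H$ to be the metric and $s=0$, and integrate over $y$. We obtain
$$\E[\W_2(\mu_{t'},\mu)^2]=d\,b_t\,\mu(w)(t')^{-\beta}+O(t^{-\beta-\delta}),\qquad t'\in[t/2,2t].$$
So $b_{t'}=b_t+O(t^{-\delta})$ in this range. Summing over dyadic times gives $d\,b_t=\cc+O(t^{-\delta})$ for some $\cc=\cc(d,\alpha)$. This is \eqref{mean}, and $\cc>0$ by \eqref{rates}.

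\textbf{Step 2: the nonlocal part.} Let $\ell\asymp\varrho r$. By \eqref{stress},
\begin{equation}\label{dec}
\psi(y)-h_\ell(y)=A_\ell(y)-\Xi_\ell(y).
\end{equation}
Put $k_\ell(y,\cdot)=\frac12\int_{\ell^2}^\infty\Hess\,p_u(y,\cdot)\,\d u$. By \eqref{hk}, $|k_\ell(y,z)|\le C(\ell+\rho(y,z))^{-d}$. By \eqref{taylor}, \eqref{avg} and $D\prec r$,
\begin{equation}\label{xi}
\Xi_\ell(y)=\int_M\langle k_\ell(y,z),\sigma(z)\rangle\,\mu(\d z)+O_\prec\big(r^2\sqrt{L_1}/\varrho\big).
\end{equation}
The ball $B(y,\sqrt\varrho\,r)$ contributes $O_\prec(r^2\varrho^{-d/2})$, and \eqref{iso} applies outside it. For smooth $F$ on $M$, integration by parts gives
$$\mu(w\Delta F)=-(1-\beta)\mu(w\langle\nn V,\nn F\rangle),\qquad\mu(w\LL F)=\beta\mu(w\langle\nn V,\nn F\rangle).$$
Therefore
$$\int_{\ell^2}^\infty\mu\big(w\Delta p_u(y,\cdot)\big)\d u=-\frac{1-\beta}\beta\int_{\ell^2}^\infty\LL P_uw(y)\,\d u=\frac{1-\beta}\beta\big(P_{\ell^2}w(y)-\mu(w)\big).$$
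Since $P_{\ell^2}w=w+O(\ell^2)$, we conclude that
\begin{equation}\label{Exi}
\E\,\Xi_\ell(y)=\frac{\cc(1-\beta)}{2d\beta}(t')^{-\beta}\big(w(y)-\mu(w)\big)+O(t^{-\beta-\delta}).
\end{equation}
The stationary part of $\La$ contributes nothing to $\E h_\ell(y)$. So by \eqref{self},
\begin{equation}\label{Eh}
|\E h_\ell(y)|\le Ct^{-1}\ell^{2-\kappa}\log t\le Cr^2\varrho^{2-\kappa}\log t=O(t^{-\beta-\delta}).
\end{equation}

\textbf{Step 3: the coefficient.} Take $\ell=\varrho r_y$ in \eqref{dec}. By Lemmas \ref{local} and \ref{compare}(1), there is a number $a_t$, the same for all $y,s,\tau$, with
$$\E A_\ell(y)=a_t(t')^{-\beta}w(y)+O(t^{-\beta-\delta}).$$
Together with \eqref{Exi} and \eqref{Eh}, this gives
\begin{equation}\label{Epsi}
\E\psi(y)=(t')^{-\beta}\Big(a_tw(y)-\frac{\cc(1-\beta)}{2d\beta}\big(w(y)-\mu(w)\big)\Big)+O(t^{-\beta-\delta}).
\end{equation}
To find $a_t$, use \eqref{deriv} with $\La=0$ and stationarity:
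\begin{align*}
\E\T(\La_{2t})-\E\T(\La_t)&=\int_t^{2t}\d t'\int_M\E\psi_{\La^y_{t'}}(y)\,\mu(\d y)\\
&=a_t\,\mu(w)\,\frac{(2t)^{1-\beta}-t^{1-\beta}}{1-\beta}+O(t^{1-\beta-\delta}).
\end{align*}
By \eqref{mean}, the left side equals $\frac\cc2\mu(w)\big((2t)^{1-\beta}-t^{1-\beta}\big)+O(t^{1-\beta-\delta})$. Hence $a_t=\frac\cc2(1-\beta)+O(t^{-\delta})$. Since $\cc(1-\beta)(1-\frac1{d\beta})=\gamma$, \eqref{Epsi} becomes
\begin{equation}\label{Epsi2}
\E\psi(y)=(t')^{-\beta}\bar w(y)+O(t^{-\beta-\delta}),\qquad \bar w:=\frac\gamma2w+\frac{\cc(1-\beta)}{2d\beta}\mu(w).
\end{equation}

\textbf{Step 4: the remainder.} Now let $\ell=\varrho r$, and put
$$\HH(\La)=\T(\La)-\Q_\ell(\La)-t^{-\beta}\La(\bar w),\qquad \Psi_\La=\psi-\frac{|\La|}th_\ell-t^{-\beta}\bar w .$$
We claim that
\begin{equation}\label{main}
\Var\,\HH(\La_t)\le Ct^{1-2\beta-\delta}.
\end{equation}
By Lemma \ref{pot}, $\|\Psi_\La\|_\infty\prec r^2$, so $\sup_s\J(s)\prec r^2$. By \eqref{varb}, it suffices to show that $\J(s)\le Ct^{-\beta-\delta}$ for $s\le t-\sqrt t$.

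Fix such an $s$ and $v\le\log^2t$, and write $\Phi=\Phi_{s,v}$. By \eqref{Eh} and \eqref{Epsi2}, $\E\Phi(y)=O(t^{-\beta-\delta})$. For the $y$-configuration of mass $t-v$, let $\tilde A(y)$ and $\tilde\sigma^y(z)$ be the centered conditional expectations of $A_\ell(y)$ and $\sigma(z)$ given $\La_s$. By \eqref{dec} and \eqref{xi},
\begin{gather*}
\Phi(y)=\tilde A(y)-\tilde\Xi(y)+\mathcal R(y),\qquad \sup_y\|\mathcal R(y)\|_2\le Ct^{-\beta-\delta},\\
\tilde\Xi(y):=\int_M\langle k_\ell(y,z),\tilde\sigma^y(z)\rangle\,\mu(\d z).
\end{gather*}

By Lemma \ref{local}, each entry of $r_z^{-2}\tilde\sigma^y(z)$ is within $O(t^{-\delta})$ in $L^2(\P)$ of the centered version of $\bar F(\n_z(\La_s))$, where
$$\bar F(\n)=\E F\big(\n+\n_z(\La^y_{t-s-v})\big).$$
The function $\bar F$ obeys the same bounds as $F$, and the entries are $O_\prec(1)$. So Lemma \ref{compare}(2) shows that the entries of $\tilde\sigma^y(z)$ and $\tilde\sigma^{y'}(z')$ have covariances $O(t^{-2\beta-\delta})$ when $\rho(z,z')\ge\sqrt r$. In the same way, $\E[\tilde A(y)\tilde A(y')]=O(t^{-2\beta-\delta})$ when $\rho(y,y')\ge\sqrt r$.

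For the remaining pairs of points the covariances are $O_\prec(r^4)$, and these pairs have measure $O(r^{d/2})$. The integral of $|k_\ell|$ in either variable is $O(\log t)$. Thus
$$\iint\Big(\big|\E[\tilde A(y)\tilde A(y')]\big|+\big|\E[\tilde\Xi(y)\tilde\Xi(y')]\big|\Big)\mu(\d y)\mu(\d y')\le Ct^{-2\beta-\delta}.$$
Now $\|Q_{v/2}F\|_{L^2(\mu)}^2=\iint q_v(y,y')F(y)F(y')\,\mu(\d y)\mu(\d y')$. Using \eqref{q}, and then \eqref{holder} with $p=2$, we get
$$\big\|[Q_v\Phi]_\theta\big\|_2\le C(1\wedge v)^{-C}t^{-\beta-\delta}.$$
We use this for $t^{-\delta'}\le v\le\log^2t$, with $\delta'$ small. For $v<t^{-\delta'}$, \eqref{holder} with large $p$ gives $\|[Q_v\Phi]_\theta\|_2\prec v^{-a}r^2$ with some $a<1$. The range $v>\log^2t$ is negligible. Hence $\J(s)\le Ct^{-\beta-\delta}$ with a new $\delta$, and \eqref{main} follows.

\textbf{Step 5: conclusion.} Multiplying by $2/t$, we can write \eqref{main} as
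$$\Big\|Z_t-\frac2t\big(\Q_\ell(\La_t)-\E\Q_\ell(\La_t)\big)-\gamma t^{-\beta}(\mu_t-\mu)(w)\Big\|_2\le Ct^{-\beta-\frac12-\delta}.$$
If $\kappa=4$, then $\beta=\frac12$ and $t^{-1/2}\ell^{2-\kappa}=\varrho^{-2}$. Lemma \ref{quad} therefore gives part (1).

If $\kappa>4$, Lemmas \ref{pot} and \ref{var} give
$$\Var\,\Q_\ell(\La_t)\prec1+t^{1-2\beta}\varrho^{4-\kappa},$$
which is $O(t^{1-2\beta-\delta})$. This proves \eqref{linear}. Finally, $\sqrt t(\mu_t-\mu)(w)\Rightarrow\mathcal N$ with convergence of variances \cite{KV}, and part (2) follows.
\end{proof}

Corollary \ref{C} is immediate from the two theorems. For the last claim in its part (1), note that $\chi$ and $\chi+\gamma\mathcal N$ have positive third cumulant.

\section*{Appendix}
This appendix contains the two postponed proofs.

\begin{proof}[Proof of Lemma \ref{conc}]
Let $r^2/4\le u\le1$ and $z\in M$. Put $g=p_u(z,\cdot)-1$ and $b=u^{-\kappa/2}$, so that $1\le b\le Ct$. By \eqref{green}, $f=\int_0^\infty Q_vg\,\d v$ satisfies $\|f\|_\infty\le Cb$. The process
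$$\mathsf M_s=f(Y_s)-f(Y_0)+\La_s(g)$$
is a martingale, and $\E^\mu\mathsf M_1^2=2\mu(fg)\le Cb$.

Since $|g|\le g+2$, \eqref{green} also gives $\sup_x\E^x\La_1(|g|)\le Cb$. By Kac's moment formula, $\E^x[\La_1(|g|)^n]\le n!(Cb)^n$ for all integers $n\ge1$. Hence $\sup_x\E^x|\mathsf M_1|^p\le C_pb^p$. The function $\mathsf v(x)=\E^x\mathsf M_1^2$ thus satisfies $\mathsf v\le Cb^2$, and $Q_1\mathsf v\le C\mu(\mathsf v)\le Cb$ by \eqref{q}.

We apply the Burkholder--Rosenthal inequalities \cite{Bur}, first to $\mathsf M$ and then to the nonnegative sum of its conditional variances. For integers $n\le2t$,
$$\E^x|\mathsf M_n|^p\le C\,\E^x\Big(\sum_{k<n}\mathsf v(Y_k)\Big)^{p/2}+Ctb^p\le C(tb)^{p/2}+Ctb^p .$$
As $b\le Ct$, it follows that $\|P_u\La_\tau(z)-\tau\|_{L^p(\P^x)}\le C\sqrt{tb}\,b^{1/p}$. By \eqref{hk},
$$\|P_{2u}\La_\tau-\tau\|_\infty\le Cu^{-d/(2p)}\|P_u\La_\tau-\tau\|_{L^p(\mu)}.$$
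Taking $p$ large proves the lemma for times at most $2$. Larger times follow from the exponential decay in \eqref{hk}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Let $U=|x|^2/2-\vp$, and let $x$ be a point of differentiability. The function
$$R(z)=U(x+z)-U(x)-z\cdot T_\vp x$$
is convex and nonnegative. Testing the infimum that defines $\vp^c(y)$ at $x+z$ gives
$$G_\vp(x,y)\ge z\cdot(y-T_\vp x)-R(z).$$
Let $U_\epsilon(x)$ be the mean of $U$ over $B(x,2\epsilon)$, and put $\Theta_\epsilon=2^d\epsilon^{-2}(U_\epsilon-U)\ge0$. By convexity, $R(z)$ is at most the mean of $R$ over $B(z,\epsilon)$. So $R(z)\le\epsilon^2\Theta_\epsilon(x)$ for $|z|\le\epsilon$. Choosing $z$ of length $\epsilon$ in the direction of $y-T_\vp x$, we obtain
$$|y-T_\vp x|\le G_\vp(x,y)/\epsilon+\epsilon\,\Theta_\epsilon(x).$$

For $\epsilon\le1$, the integral of $\Theta_\epsilon$ over a unit cube is at most $C$ times the mass of the measure $\Delta U$ on a concentric ball of fixed radius. This mass is at most $CK$, by the divergence theorem and $|\nn\vp|\le2K$. Put
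$$\Theta=4K+\sum_{j\ge0:\ 2^{-j}\ge\epsilon_0/2}\Theta_{2^{-j}} .$$
For $\epsilon\in[\epsilon_0,1]$, use the dyadic number in $(\epsilon/2,\epsilon]$. For $\epsilon>1$, use $|y-T_\vp x|\le4K$.
\end{proof}

\end{document}
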